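\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,fullpage,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\I}{\mathcal{I}^u}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cp}{\mathrm{cap}}

\begin{document}

\title{Random walk on sparse random interlacements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how the simple random walk on the random interlacement graph in $\Z^d$, $d\geq5$, slows down as the intensity $u$ tends to zero. The effective conductivity of the graph is asymptotic to $\gamma u^2/(2dr)$, and the diffusion constant of the walk is asymptotic to $\gamma u/(2d\beta r)$. Here $\gamma$, $r$ and $\beta$ are the capacity, the effective resistance and the number of edges per step of the range of a single simple random walk. The proof uses cut-times to replace each trajectory by a homogeneous wire, and then counts the independent cycles of the resulting network.
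\end{abstract}

\section{Introduction}

Let $\omega$ be the Poisson process of doubly infinite trajectories in $\Z^d$ that defines the random interlacements at level $u>0$ \cite{Sz}, and write $\PP$ for its law. The number of trajectories meeting a finite set $A$ has mean $u\,\cp(A)$, where $\cp(A)$ is the sum over $x\in A$ of the probability that a simple random walk from $x$ never returns to $A$. The vertices visited and the edges crossed by the trajectories form a graph $\I$, which is connected, $\PP$-a.s. \cite{PT,RS}. Given that $0$ is a vertex of $\I$, let $X=(X_n)_{n\geq0}$ be the discrete time simple random walk on $\I$ started from $0$.

By the general theory of reversible walks in ergodic environments (\cite{KV,DFGW}, see also \cite{Bis}), the annealed law of $(n^{-1/2}X_{\lfloor nt\rfloor})_{t\geq0}$ converges to that of a Brownian motion whose covariance matrix is $\sigma^2(u)$ times the identity. This diffusion constant is given by
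\begin{equation}\label{sigma}
\sigma^2(u)=\frac{2a(u)}{\EE\,\mathrm{deg}_{\I}(0)},
\end{equation}
where the degree of an unvisited site is zero, and $a(u):=\inf_\psi\mathcal{E}(\psi)$ is the effective conductivity. Here
\[\mathcal{E}(\psi):=\sum_{i=1}^d\EE\left(\one_{\{\{0,e_i\}\in E(\I)\}}\left(h(e_i)-h(0)\right)^2\right),\hspace{20pt}h(z):=z_1+\psi(z),\]
and the infimum is over bounded stationary fields, meaning that $\psi(z)$ is a fixed bounded measurable function of the translated graph $\I-z$.

For fixed $u$, random interlacements resemble $\Z^d$ on large scales. They are transient \cite{RS2}, and satisfy a shape theorem \cite{CP}, a non-degenerate quenched invariance principle \cite{PRS} and Gaussian heat kernel bounds \cite{Sap}. (The last three results are formulated for the subgraph of $\Z^d$ induced by the visited vertices.) The constants in these statements are not explicit in $u$. Since $\I$ percolates at every positive level, the limit $u\to0$ is the near-critical regime of the model. The rates at which $a(u)$ and $\sigma^2(u)$ vanish therefore define its conductivity and diffusivity exponents.

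Earlier work on $\I$ in this regime has concentrated on the graph distance. For $d\geq5$, Hern\'andez-Torres, Procaccia and Rosenthal \cite{HPR} showed that the time constant is $u^{-1/2+o(1)}$, and Hern\'andez-Torres, Li, Procaccia and Shiraishi \cite{HLPS} recently proved that it becomes isotropic. For high-dimensional Bernoulli percolation, both the metric and the diffusivity exponents are studied in \cite{GHL}. For interlacements, the random walk question has remained open: to our knowledge, not even the orders of $a(u)$ and $\sigma^2(u)$ were known. We find their exact asymptotics for all $d\geq5$.

The answer involves three constants attached to one simple random walk $S$. View the path $S[0,n]$ as a graph, and let $R_n$ be the effective resistance between $S_0$ and $S_n$ in it. For $d\geq5$ the limits
\[\gamma:=\lim_{n\to\infty}\frac{\cp(S[0,n])}{n},\hspace{20pt}r:=\lim_{n\to\infty}\frac{R_n}{n},\hspace{20pt}\beta:=\lim_{n\to\infty}\frac{\#E(S[0,n])}{n}\]
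exist almost surely, and are deterministic and strictly positive. For $\gamma$ this is due to Jain and Orey \cite{JO}, and for $\beta$ it is a standard application of the ergodic theorem. For $r$ it comes from Croydon's analysis of the random walk on the range of a random walk \cite{Cr}, in which the range is written as a stationary ergodic string of finite graphs joined at cut-points.

\begin{thm}\label{condthm} If $d\geq5$, then
\[\lim_{u\to0}\frac{a(u)}{u^2}=\frac{\gamma}{2dr}.\]
\end{thm}

\begin{thm}\label{diffthm} If $d\geq5$, then
\[\lim_{u\to0}\frac{\sigma^2(u)}{u}=\frac{\gamma}{2d\beta r}.\]
\end{thm}

The constant in Theorem \ref{condthm} has a simple heuristic explanation. A trajectory meets others at rate $\gamma u$. Locally, then, $\I$ looks like a four-regular tree of long wires, with $\gamma u^2/2$ junctions and $\gamma u^2$ wires per unit volume. By the decomposition of \cite{Cr}, a wire of $n$ steps has resistance close to $rn$, while the first coordinate of its displacement has variance $n/d$. If its ends are held at the potential $z_1$, its mean energy is thus $1/(dr)$, whatever its length. Optimising the potential saves one such unit for each junction. What remains is $1/(dr)$ times the density of independent cycles. The same count underlies Flory's formula for the elasticity of a phantom polymer network \cite{Fl}.

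The local picture is not enough for a proof, because the conductivity is sensitive to rare defects. Cutting $\I$ along a very sparse grid of hyperplanes would leave its local structure intact and make $a(u)$ zero. In the other direction, the potential $z_1$ has energy of order $u$ rather than $u^2$, so it cannot simply be used wherever the tree approximation fails. We handle these two problems with a Poincar\'e inequality and a bound on the diameter of graph balls. Each loses an arbitrarily small power of $u$. To absorb the loss, we establish the tree approximation to a depth of order $\ln u^{-1}$, with a polynomially small error.

Section \ref{cutsec} collects what we need about a single trajectory, and Section \ref{treesec} contains the tree approximation and the cycle count. The two estimates just mentioned are proved in Section \ref{mesosec}. Section \ref{lowsec} bounds $a(u)$ from below by constructing a flow, and Section \ref{upsec} bounds it from above and completes the proofs of the theorems.

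\section{Cut-times and the constants $r$ and $\gamma$}\label{cutsec}

From now on $d\geq5$. Let $S$ and $S'$ be independent two-sided simple random walks with $S_0=S'_0=0$. The dimension enters mainly through the bounds
\begin{equation}\label{hk}
\sup_x\PP(S_n=x)\leq C(1+n)^{-d/2},\hspace{20pt}\sum_{n\geq b}(1+n)^{1-d/2}\leq Cb^{-1/2}.
\end{equation}
An integer $n$ is a cut-time if $S(-\infty,n]\cap S[n+1,\infty)=\emptyset$. We use the following facts from Lemmas 2.1 and 2.2 of \cite{Cr}, which build on \cite{BSZ}. There are constants $1\leq\rho\leq\tau<\infty$ such that $0$ is a cut-time with probability $1/\tau$. Moreover, if $T_1<T_2<\dots$ are the positive cut-times, then almost surely $T_n/n\to\tau$, and the resistance between $S_{T_1}$ and $S_{T_n}$ in $S[T_1,T_n]$ is asymptotic to $\rho n$.

Write $R^*_m$ for the effective resistance in $S[0,m]$ between the sets $S[0,m]\cap S[-m,0]$ and $S[0,m]\cap S[m,2m]$. We call the segment $S[0,m]$ \emph{sound} if $R_m^*\geq m/(2\tau)$ and it does not meet $S(-\infty,-m]\cup S[2m,\infty)$. For sets $A,A'\subseteq\Z^d$, put $A-A':=\{x-x':x\in A,x'\in A'\}$.

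\begin{lem}\label{single}
(a) Almost surely, both $R_m/m$ and $R_m^*/m$ converge to $r=\rho/\tau$.\\
(b) The probability that $S[0,m]$ is not sound is at most $Cm^{-1/4}$.\\
(c) We have $\EE\left|\#(S[0,m]-S'[0,m])-\gamma m^2\right|\leq Cm^{7/4}$.
\end{lem}
\begin{proof} Each cut-time $n\in[0,m)$ gives an edge $\{S_n,S_{n+1}\}$ that separates the two sets defining $R^*_m$. In particular, $R_m^*$ is at least the number of these cut-times. If $T_n$ is the last cut-time before $m$, then by the series law $R^*_m$ and $R_m$ both lie between the resistance across $S[T_1,T_n]$ and that resistance plus $T_1+m-T_n=o(m)$. This proves (a).

Let $b:=\lceil m^{1/2}\rceil$. By (\ref{hk}), the indicator that $n$ is a cut-time agrees with the indicator of $\{S[n-b,n]\cap S[n+1,n+b]=\emptyset\}$ outside an event of probability $Cb^{-1/2}$. The latter indicators are independent at distances greater than $2b$. So the number of cut-times in $[0,m)$ differs from $m/\tau$ by at most $C(mb^{-1/2}+(mb)^{1/2})\leq Cm^{3/4}$ in $L^1$. The second requirement of soundness fails with probability at most $Cm\sum_{n\geq m}n^{-d/2}\leq Cm^{-1/2}$, and (b) follows.

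The cardinality in (c) is the number of pairs $(i,j)\in[0,m]^2$ that are lexicographically first among the pairs with the same value of $S_i-S'_j$. Suppose $i,j\in[b,m-b]$. By (\ref{hk}), ignoring the competitors $(i',j')$ with $|i'-i|\vee|j'-j|>b$ changes the indicator of this event with probability at most $Cb^{-1/2}$. For the same reason, the mean of the truncated indicator is within $Cb^{-1/2}$ of
\[\gamma':=\PP\left(S(-\infty,-1]\cap S'(\Z)=\emptyset,\ 0\notin S'(-\infty,-1]\right).\]
Two truncated indicators are independent if both of their indices differ by more than $2b$, so their sum has variance at most $Cm^3b$. This gives (c) with $\gamma'$ in place of $\gamma$. Finally, $\cp(S'[0,n])$ is the sum, over the times $j$ at which $S'$ reaches a new site, of the probability of escaping $S'[0,n]$ from $S'_j$. The mean of the $j$th term tends to $\gamma'$ as $j,n-j\to\infty$, and hence $\gamma'=\gamma$.
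\end{proof}

\section{Local structure of the interlacement}\label{treesec}

Fix a small $p>0$, and set $m:=\lceil p/(\gamma u)\rceil$. We will let $u\to0$ first and $p\to0$ afterwards. Constants $c,C$ may depend on $d$ and on the parameters held fixed as $u\to0$, whereas the constants implicit in $O(\cdot)$ depend on $d$ alone. We write $\delta_p$ for a quantity that depends only on $d$ and $p$ and tends to zero with $p$. A quantity is \emph{negligible} if it tends to zero faster than every power of $u$. Let $B(y,s)$ be the $\ell^\infty$ ball in $\Z^d$ with centre $y$ and radius $s$, and put $B(s):=B(0,s)$. The total number of visits of the trajectories to $z$ is denoted by $\ell(z)$. It is a Poisson sum of geometric variables, so it has exponential tails uniformly in $u\leq1$.

As in \cite{HLPS}, we cut each trajectory into \emph{pieces} of $m$ steps, using an independent uniform offset. A piece $P$ has a starting point $x_P$, a shape $P-x_P$, a predecessor $P^-$ and a successor $P^+$. Let $\PP^0$ be the law obtained by adding to $\omega$ an independent copy of $S$, cut at the multiples of $m$, and let $o:=S[0,m]$ be the root piece. Seen from a typical visit, an interlacement trajectory is a two-sided simple random walk (see \cite{HLPS}, equation (8)). Together with the Mecke formula (\cite{LP}, Chapter 4), this gives
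\begin{equation}\label{palm}
\EE\sum_{P:x_P=0}F(\omega,P)=\frac{u}{m}\,\EE^0F(\omega,o)
\end{equation}
for $F\geq0$. The same holds for any other length of piece. By (\ref{palm}) and the Cauchy-Schwarz inequality, an event of negligible $\PP$-probability also has negligible $\PP^0$-probability.

Let $\Gamma$ be the graph whose vertices are the pieces. It has a \emph{chain edge} $(P,P^+)$ for each $P$, and a \emph{link} $\{P,Q\}$ whenever $P$ and $Q$ intersect and belong to different trajectories. We mark each piece with its shape and position, and write $\Delta(P,Q):=(x_Q-x_P)\cdot e_1$. By translation invariance, $\Gamma$ satisfies the mass transport principle under $\PP^0$.

We compare $\Gamma$ with a random tree $\T$ made of copies of $\Z$, which we call lines. The root $o$ is the origin of a first line. Every vertex of every line is linked, independently, to the origins of a Poisson($p$) number of new lines. To mark $\T$, give its vertices independent shapes distributed as $S[0,m]$, independently of the tree. Put $x_o=0$, and join the pieces of each line end to end. For each link $\{P,Q\}$, independently, choose $x_Q-x_P$ uniformly among the values for which $P$ and $Q$ intersect. We write $\EE^\T$ for expectation in this model. Each vertex has at most $2+\mathrm{Poisson}(p)$ children, so the size of the ball of radius $n$ about $o$ has mean at most $4^n$ and second moment at most $C^n$.

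\begin{lem}\label{couple} Let $n\geq1$.\\
(a) We can couple $\Gamma$ under $\PP^0$ with $\T$ so that, outside an event of probability $C^nm^{-1/4}$, the marked balls of radius $n$ about the roots agree and all pieces in the ball of $\Gamma$ are sound.\\
(b) Let $s\geq m^{1/2}$, and let $g(P)$ be a function of the marked ball of radius $n$ about $P$. If $|g|\leq1$, and $g(P)=0$ unless $x_P\in B(s)$, then
\[\mathrm{Var}\sum_Pg(P)\leq C^nm^{-1/4}\left(us^d/m\right)^2.\]
\end{lem}
\begin{proof} We first introduce an intermediate tree $\T'$. Its root line is $S$, and each piece $P$ independently gives birth to a Poisson process of lines with intensity
\[\frac um\sum_x\PP\left(x+S\in\cdot\,,\ (x+S[0,m])\cap P\neq\emptyset\right).\]
The piece $x+S[0,m]$ of a new line is linked to $P$. The total mass $\lambda(P)$ of this intensity is at least $u\,\cp(P)$, as it counts each trajectory meeting $P$ at least once.

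In $\T'$ or $\Gamma$, call a piece inner if it is within distance $n$ of the root. Let the record consist of the root line and all lines linked to inner pieces. A record of $\T'$ is faithful if no inner piece meets a piece of another line of the record, apart from those to which it is linked. A faithful record is determined by its root line and the unordered set of its other lines. By the multivariate Mecke formula, on faithful records both laws have a density with respect to the same measure, namely the product of the intensities of the lines. For $\Gamma$ the density is $\exp(-u\,\cp(\bigcup P))$, and for $\T'$ it is $\exp(-\sum\lambda(P))$, where the union and the sum are over inner pieces. The first is at least the second. Hence the total variation distance between the two records is at most the probability that the record of $\T'$ is not faithful.

To estimate this probability, consider a larger tree $\T''$. Each of its pieces gives birth to a Poisson number of independent lines, with mean $u(m+1)^2/m\leq C$. Time $j$ of the new line is glued to time $i$ of the parent piece, with $(i,j)$ uniform on $\{0,\dots,m\}^2$. We recover $\T'$ by keeping a child only if $(i,j)$ is the lexicographically first coincidence of the two pieces. It therefore suffices to consider the record of $\T''$. Let $N$ be the number of its pieces within distance $n+1$ of the root, so that $\EE N^2\leq C^n$.

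Outside an event of probability $C^nm^{-1/2}$, the gluing times in the record are at least $m^{1/2}$ from each other and from the ends of the pieces. Condition on such a choice of the tree and the gluing times. Two points that are $l$ steps apart along the glued lines then have positions differing by a copy of $S_l$. If they lie in unlinked pieces of different lines, the route between them passes through two gluing times, or through one gluing time and the end of a piece, and so $l\geq m^{1/2}$. Two lines contain at most $C(1+l)$ pairs of points at distance $l$. By (\ref{hk}), the conditional probability that the record is not faithful is at most $CN^2m^{-1/4}$. By Lemma \ref{single}(b), the conditional probability that some inner piece is not sound is at most $CNm^{-1/4}$.

It remains to couple $\T'$ with $\T$. In $\T'$, the shapes of the pieces born to a piece of shape $A$ form a Poisson process with intensity $(u/m)\#(A-A')\,\PP(S[0,m]\in dA')$. In $\T$ the intensity is $p\,\PP(S[0,m]\in dA')$. The remaining shapes and the positions are chosen by the same rule in both trees. If we couple the Poisson processes one after another, the probability of a disagreement is at most
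\[4^n\,\EE\left|\tfrac um\#(S[0,m]-S'[0,m])-p\right|\leq C^nm^{-1/4},\]
by Lemma \ref{single}(c). This proves (a).

For (b), expand the square of the sum. Pairs of pieces on the same trajectory contribute at most $C(us^d/m)(s^2/m)$. This is small enough, because $us^{d-2}\geq cm^{1/2}$. By the Mecke formula, the remaining pairs contribute $(u\#B(s)/m)^2$ times the expectation of $g(o)g(o')$, where $o$ and $o'$ are the roots of two added walks started from independent uniform points of $B(s)$. The argument for (a) compares their joint record with that of two independent copies of $\T'$. The only new requirement for faithfulness is that the inner pieces of each copy avoid the lines of the other record. In $\T''$, a given point of one copy coincides with a point that is $l$ steps from the root of the other with probability at most $C(s^{-d}\wedge(1+l)^{-d/2})$. Thus a given piece meets a given line of the other copy with probability at most $Cms^{2-d}\leq Cm^{-1/2}$. It follows that the expectation of $g(o)g(o')$ factorises up to an error $C^nm^{-1/4}$, as required.
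\end{proof}

Letting $u\to0$ in (a) shows that the unmarked tree $\T$ satisfies the mass transport principle as well (see \cite{AL}). Suppose its edges are given resistances $w(e)\geq0$, by a rule that does not depend on the root. Deleting an edge $e$ leaves two trees, each rooted at an endpoint of $e$. We number their generations by the distance to these endpoints. Let $R_e^-$ and $R_e^+$ be the resistances from the endpoints to infinity in the two trees, and set
\[W_e:=w(e)+R_e^-+R_e^+.\]
Define $W_e^{(k)}$ in the same way, with generation $k$ in place of infinity, so that $W_e^{(k)}\uparrow W_e$.

For $e=(o,o^+)$, every vertex in the two trees has $1+\mathrm{Poisson}(p)$ or $2+\mathrm{Poisson}(p)$ children. If a flow is divided equally among the children at each vertex, then its expected sum of squares over a generation is multiplied at each step by at most
\begin{equation}\label{theta}
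\vartheta:=\EE\frac1{1+\mathrm{Poisson}(p)}<1.
\end{equation}
Consequently $R_e^\pm<\infty$ for both choices of $w$ made below. The next lemma is the cycle count. It is a form of Foster's sum rule, or equivalently of the fact that the wired spanning forest has mean degree two \cite{AL}.

\begin{lem}\label{foster} If $0<R_e^\pm<\infty$ for every edge, almost surely, then $\EE^\T\sum_{e\ni o}w(e)/W_e=p$.
\end{lem}
\begin{proof} For $e=\{P,Q\}$, let $q(P,Q)$ be the share of the unit current from $P$ to infinity that leaves through $e$. If $R_e^-$ is the resistance on the side of $P$, the parallel law gives $q(P,Q)=R_e^-/W_e$. Hence $q(P,Q)+q(Q,P)=1-w(e)/W_e$. Now $\sum_Qq(o,Q)=1$, and mass transport gives $\EE^\T\sum_Qq(Q,o)=1$. Since the mean degree of $o$ is $2+p$, the result follows.
\end{proof}

\section{Two estimates on the scale $u^{-1/2}$}\label{mesosec}

Write $D_A(h)$ for the sum of $(h(x)-h(y))^2$ over the edges $\{x,y\}$ of $\I$ in a box $A$, or over the edges of a path $A$. Our first estimate is a Poincar\'e inequality. Its proof relies on the matrix Chernoff bound (\cite{Tr}, Theorem 1.1), which we use in the following form. Let $Y_i$ be independent non-negative definite matrices of order $N$ and norm at most one, and suppose that all eigenvalues of $\sum\EE Y_i$ are at least $\mu$. Then all eigenvalues of $\sum Y_i$ are at least $\mu/2$, outside an event of probability $Ne^{-\mu/8}$.

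\begin{lem}\label{poinc} There is a constant $\Lambda=\Lambda(d)$ with the following property. If $\varepsilon\in(0,1)$, $u\leq1$ and $us^2\geq s^\varepsilon$, then with probability at least $1-C\exp(-s^c)$ we have
\[us^{d-\varepsilon}\leq\sum_{z\in B(s)}\ell(z)\leq us^{d+\varepsilon},\]
and, for every function $h$,
\[\sum_{z\in B(s)}\ell(z)\left(h(z)-\bar h\right)^2\leq s^{4+\varepsilon}D_{B(\Lambda s)}(h).\]
Here $\bar h$ is the $\ell$-weighted average of $h$ over $B(s)$, and $c,C$ depend only on $d$ and $\varepsilon$.
\end{lem}
\begin{proof} We may assume that $s$ is large. Put $K:=s^{\varepsilon/20}$ and $L:=us^2\geq K^{20}$. Throughout the proof we discard events of probability at most $C\exp(-s^c)$. Recall that a walk from $x$ hits a set $A$ with probability equal to the integral of the Green function against the equilibrium measure of $A$. We can therefore fix $\Lambda$ so that, for $x\in B(2s)$ and $A\subseteq B(2s)$,
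\begin{equation}\label{hit}
\PP\left(x+S\mbox{ hits $A$ before leaving }B(\Lambda s)\right)\geq c\,s^{2-d}\cp(A).
\end{equation}

Give each trajectory one of three colours, independently and uniformly. Call two of the colours the base and the third spare. For each visit $\alpha$ of a base trajectory to $B(s)$, let $z_\alpha$ be the site visited, and let $A_\alpha$ be the path formed by the next $n:=\lceil s^2/K\rceil$ steps. Union bounds based on (\ref{palm}) allow us to assume the following.
\begin{itemize}
\item[(i)] Each $A_\alpha$ stays within distance $s/2$ of $z_\alpha$ and has capacity at least $cs^2/K^2$.
\item[(ii)] No trajectory spends more than $s^2K$ steps in $B(\Lambda s)$, and $\ell\leq K$ on this box.
\item[(iii)] For each colour, the numbers of trajectories meeting $B(s/2)$ and $B(2s)$ lie between $cus^{d-2}$ and $Cus^{d-2}$.
\item[(iv)] Each $A_\alpha$ is met by at most $10L$ spare trajectories.
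\end{itemize}
For the capacity in (i), split $A_\alpha$ into $\lfloor K\rfloor$ independent stretches. Each has capacity at least $\gamma/2$ times its length with probability at least $1/2$. Items (iii) and (iv) are Poisson tail bounds. By (i) and (iii), the number $N$ of base visits is at least $cus^d/K$. Together with (ii) and (iii), this gives the first assertion of the lemma.

Condition on the base and on the number of spare trajectories meeting $B(2s)$. For each of these, let $Q$ be its path from its first entrance to $B(2s)$ until just before it next leaves $B(\Lambda s)$. These paths are independent and identically distributed. Call $Q$ regular if it has at most $s^2K$ steps and meets at most $10LK$ base trajectories. Given a path $Q$ of at most this length, the number of base trajectories meeting it is Poisson with mean at most $2LK$. So, averaged over the base, $Q$ is irregular with probability at most $Ce^{-cK}$. By Markov's inequality, we may assume that the conditional probability given the base is at most $s^{-4d}$.

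By (ii), a regular $Q$ meets at most $M:=10Ls^2K^2$ of the paths $A_\alpha$. The quadratic form on $\mathbb{R}^N$ given by
\[Y_Q(v):=\frac{\one_{\{Q\text{ is regular}\}}}{M}\sum_{\{\alpha,\alpha'\}:\ Q\text{ meets }A_\alpha\text{ and }A_{\alpha'}}(v_\alpha-v_{\alpha'})^2\]
therefore has norm at most one. By (i), (\ref{hit}) and the strong Markov property, $Q$ is regular and meets any two given paths with probability at least $cs^{8-2d}K^{-4}$. On the vectors with zero sum, the eigenvalues of $\sum_Q\EE Y_Q$ are thus at least
\[c\,us^{d-2}\cdot s^{8-2d}K^{-4}\cdot N/M\geq cLK^{-7}.\]
The matrix Chernoff bound now allows us to assume that $\sum_QY_Q(v)\geq cLK^{-7}\sum_\alpha(v_\alpha-\bar v)^2$ for all $v$, where $\bar v$ is the average of $v$.

Take $v_\alpha=h(z_\alpha)$. If a regular $Q$ meets $A_\alpha$ and $A_{\alpha'}$, then by the Cauchy-Schwarz inequality
\[(v_\alpha-v_{\alpha'})^2\leq3s^2K\left(D_{A_\alpha}(h)+D_{A_{\alpha'}}(h)+D_Q(h)\right).\]
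By (ii), an edge belongs to at most $2Kn\leq Cs^2$ of the paths $A_\alpha$, and to at most $2K$ of the paths $Q$. Using (iv), we obtain
\[\sum_QY_Q(v)\leq Cs^2K\left(Ls^2+MK\right)D_{B(\Lambda s)}(h)\leq CLs^4K^4D_{B(\Lambda s)}(h).\]
Hence the sum of $(v_\alpha-v_{\alpha'})^2$ over all pairs of base visits is at most $CNs^4K^{11}D_{B(\Lambda s)}(h)$. Any two visits to $B(s)$ both belong to the base for at least one of the three choices of spare colour. Adding the three inequalities, and dividing by the total number of visits, completes the proof.
\end{proof}

The second estimate says that short paths in $\I$ do not travel far. It is close to the local lower bound on the graph distance in \cite{HPR}. We give a proof because we need the exceptional probability to be negligible.

\begin{lem}\label{radius} For every $\varepsilon>0$, the probability that $\I$ contains a path of at most $2/u$ edges from $0$ to the complement of $B(u^{-1/2-\varepsilon})$ is negligible.
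\end{lem}
\begin{proof} We may assume that $\varepsilon$ is small. Put $L:=\lceil u^{-\varepsilon/32}\rceil$, and let $I$ be the largest integer with $uL^I\leq L^{-10}$. For each $b=L^i$ with $20\leq i\leq I$, cut the trajectories into pieces of $b$ steps, which we call $b$-pieces. A run is a set of at most $L$ consecutive $b$-pieces of one trajectory.

Fix $j$. We count the families of $j$ runs whose union is connected, in which the first run starts at a given site, and in which runs on the same trajectory are separated by at least one piece. There are $L^j$ choices for the lengths of the runs. There are at most $C$ ways to group the runs into trajectories, order them in time, and choose a spanning tree of intersections. There are at most $(2Lb)^{2(j-1)}$ choices for the times of these intersections. Given these data and the increments within the runs, the positions of all the runs are determined. By the Mecke formula, each trajectory contributes a factor $u/b$. Each gap between successive runs of a trajectory must have a prescribed displacement. By (\ref{hk}), after summing over its length, it contributes at most $Cb^{-d/2}$. The expected number of families is therefore at most
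\[CL^j(Lb)^{2(j-1)}\left(\frac ub+b^{-d/2}\right)^{j-1}\leq CL\left(L^3\left(ub+b^{-1/2}\right)\right)^{j-1}\leq CL^{1-7(j-1)}.\]
Given $A$, we can thus choose $j$ so that, outside an event of probability $Cu^A$, there is no such family starting in $B(u^{-2})$ for any of the values of $b$. We may also assume that every $L^I$-piece starting in $B(u^{-2})$ has diameter at most $u^{-1/2}$.

Say that $x$ and $y$ are joined by $n$ pieces if there is a sequence of $n$ pieces, each meeting the next, of which the first contains $x$ and the last contains $y$. Suppose that $x,y\in B(2/u)$ are joined by $n$ $b$-pieces lying within distance $C/u$ of the origin, and split the sequence into blocks of at most $L$ terms. Each block is connected. It has fewer than $j$ maximal runs, since otherwise it would contain a connected family of exactly $j$ of them. Each run is covered by at most two $Lb$-pieces. Hence $x$ and $y$ are joined by at most $2j\lceil n/L\rceil$ $Lb$-pieces.

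The ends of a path of at most $L^{I-20}$ edges in $B(2/u)$ are joined by at most $L^{I-20}$ pieces of length $L^{20}$. Applying the previous step $I-20\leq C$ times, we find that they are joined by at most $C$ pieces of length $L^I$. They are therefore at distance at most $Cu^{-1/2}$. A path of at most $2/u$ edges splits into at most $3L^{31}$ such paths, and the lemma follows.
\end{proof}

\section{Lower bound for the conductivity}\label{lowsec}

In this section chain edges have resistance $w=1$, and a link $\{P,Q\}$ has resistance $w=p^{-1/2}(\deg P+\deg Q)$. The large weight on links will make their contribution to the estimates small. Let $\alpha:=\EE^\T(1/W_{(o,o^+)})$. By Lemma \ref{foster}, $2\alpha$ equals $p$ minus the expected sum of $w(e)/W_e$ over the links at $o$.

For such a link, $W_e\geq w(e)+H/2$, where $H$ is the distance from the origin of the new line to its nearest vertex carrying a further link. As $p\to0$, the variable $pH$ converges in law to an exponential variable, while $p^{1/2}w(e)$ is tight. Since $o$ has $p$ links on average, we obtain
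\begin{equation}\label{alpha}
\alpha=(1-\delta_p)p/2.
\end{equation}

For integers $k>k_0$ and a chain edge $e=(P,P^+)$ of $\T$, define a flow $\theta_e$ as follows. It sends one unit along $e$. From $P^+$ it follows the unit current to generation $k_0$, and it is then divided equally among the children until generation $k$. On the side of $P$ we do the same, with the direction reversed. Put $a_e:=1/W_e^{(k_0)}\leq1$.

Let $s_e$ be the sum of the squares of the amounts that $\theta_e$ carries through the vertices of generation $k_0$. Restricting a unit current to one generation fewer gives a unit flow, so Thomson's principle yields $s_e\leq W_e^{(k_0)}-W_e^{(k_0-1)}$. Also $s_e\leq2$, and hence $\EE^\T s_e\to0$ as $k_0\to\infty$. By (\ref{theta}), the expected energy of $\theta_e$ beyond generation $k_0$ is at most $C\EE^\T s_e$. We can therefore fix $k_0$ so that, for $e=(o,o^+)$ and all $k$,
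\begin{equation}\label{treeflow}
\EE^\T a_e\geq\alpha,\hspace{14pt}\EE^\T\Big(a_e^2\sum_{e'}w(e')\theta_e(e')^2\Big)\leq\alpha+p^2,\hspace{14pt}\EE^\T\sum_Q(\mathrm{div}\,\theta_e(Q))^2\leq C\vartheta^k.
\end{equation}

Now take $k:=\lfloor\eta\ln m\rfloor$. We choose $\eta>0$ so small that each of the finitely many errors of the form $C^k(\ln m)^Cm^{-1/4}$ below is at most $m^{-1/8}$ for small $u$. Call a chain edge $e$ of $\Gamma$ or $\T$ \emph{admissible} if the ball of radius $3k$ about it is a tree with at most $100^k$ pieces, each of diameter at most $m^{1/2}\ln m$. For such an edge, $a_e$ and $\theta_e$ make sense in $\Gamma$ too. Define a flow and its divergence by
\[J:=\sum_{e\text{ admissible}}m^{-1/2}\Delta(e)\,a_e\theta_e,\hspace{20pt}f(P):=\sum_QJ(P,Q).\]
The edges $e$ that contribute at a given piece all lie within distance $3k$ of each other. Consequently,
\begin{equation}\label{supJ}
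\sum_Q|J(P,Q)|\leq C^k\ln m.
\end{equation}

To transfer $J$ to $\I$, replace a chain edge $(P,P^+)$ by the unit current from $x_P$ to $x_{P^+}$ in the graph $P$. Replace a link $\{P,Q\}$ by the unit current from $x_P$ to $x_Q$ in $P\cup Q$. Multiply these currents by the corresponding values of $J$, and let $j$ be their sum. This is a stationary flow on $\I$.

\begin{lem}\label{flow} There is a constant $c_1>0$ such that, for small $u$,
\begin{eqnarray}
\tfrac12\EE^0\sum_QJ(o,Q)\Delta(o,Q)&\geq&(1-\delta_p)\frac{pm^{1/2}}{2d},\label{flux}\\
\sum_{i=1}^d\EE j(0,e_i)^2&\leq&(1+\delta_p)\frac{urp}{2d},\label{energy}\\
\EE^0f(o)^2&\leq&m^{-c_1}.\label{div}
\end{eqnarray}
\end{lem}
\begin{proof} The values of $J$ at $o$ are determined by the marked ball of radius $5k$. By Lemma \ref{couple}(a) and (\ref{supJ}), we may therefore compute their moments on $\T$. There, reflecting a shape in the first coordinate changes the sign of the corresponding $\Delta(e)$, but does not affect admissibility or the resistance $R(P)$ between the ends of any piece $P$. Thus the terms defining $J$ are orthogonal, given the tree and the shapes up to reflection. Moreover, the shapes are independent of the tree, and $\EE\Delta(e)^2=m/d$ for a chain edge.

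By mass transport and (\ref{treeflow}), it follows that $\EE^\T f(o)^2\leq C\vartheta^k$, which gives (\ref{div}). In the same way, $\EE^\T\sum_Qw(o,Q)J(o,Q)^2=O(p)$. Let $\lambda(P)$ be the sum of $|J(P,Q)|$ over the links at $P$. Our choice of $w$ and the Cauchy-Schwarz inequality then give
\begin{equation}\label{links}
\EE^\T\lambda(o)^2=O(p^{3/2}).
\end{equation}

The edge $(o,o^+)$ is admissible with probability tending to one, so the chain edges contribute at least $m^{1/2}(\alpha/d-o(1))$ to the left-hand side of (\ref{flux}). The expected sum of $\Delta(o,Q)^2$ over the links at $o$ is $O(pm)$. By (\ref{links}), the links therefore contribute $O(p^{5/4}m^{1/2})$. In view of (\ref{alpha}), this proves (\ref{flux}).

For (\ref{energy}), write $j=j^{\rm ch}+j^{\rm li}$, according to the type of edge of $\Gamma$. Let $N_b$ be the number of pieces containing a lattice edge $b$, and let $V$ be the sum of $N_b-1$ over the edges of $o$. By (\ref{hk}), $\EE^0V\leq C+2um\leq C$. A unit current is bounded by one on every edge. Applying the Cauchy-Schwarz inequality on each lattice edge, and then (\ref{palm}), we find
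\[\sum_i\EE j^{\rm ch}(0,e_i)^2\leq\frac um\EE^0\left(J(o,o^+)^2(R(o)+V)\right),\hspace{14pt}\sum_i\EE j^{\rm li}(0,e_i)^2\leq\frac um\EE^0\left(\lambda(o)^2(m+V)\right).\]
The terms involving $V$ are $o(u)$, by (\ref{supJ}), so the second expression is $uO(p^{3/2})$. For the first, note that $R(o)/m\to r$ boundedly in probability, by Lemma \ref{single}(a). Hence $\EE^\T(\Delta(e)^2R(o)\mid\text{tree})=(r/d+o(1))m^2$, uniformly over chain edges $e$. Orthogonality, mass transport and (\ref{treeflow}) bound the first expression by $u(r(\alpha+p^2)/d+o(1))$. The triangle inequality in $L^2$ completes the proof.
\end{proof}

The flow $j$ has non-zero divergence, so we cannot yet use it to bound $a(u)$. The next lemma shows that no field of moderate energy can exploit this divergence.

\begin{lem}\label{nodiv} There is a constant $c>0$ such that, for small $u$, every bounded stationary field with $\mathcal{E}(\psi)\leq\gamma u^2/r$ satisfies $|\EE^0(f(o)\psi(0))|\leq m^{1/2-c}$.
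\end{lem}
\begin{proof} Put $F(z):=\sum_{P:x_P=z}f(P)$. By (\ref{palm}), we must show that
\begin{equation}\label{goal}
|\EE(F(0)\psi(0))|\leq um^{-1/2-c}.
\end{equation}
Fix $\varepsilon>0$ small compared with $c_1$, and let $t:=\lceil u^{-1/2-\varepsilon}\rceil$. Lemma \ref{poinc} then applies to every $s\geq t$. Let $\Psi(y)$ be the $\ell$-weighted average of $\psi$ over $B(y,s)$, where $s\geq t$ is the least integer for which this box meets $\I$. Let $\phi$ be the uniform probability measure on $B(t)$, and set $\bar\Psi:=\phi*\phi*\Psi$. We will compare $\psi$ with $\bar\Psi$.

Write $G(y,s)$ for the event of Lemma \ref{poinc}, translated by $y$. Let $G$ be the intersection of $G(0,4t)$ with the events $G(y,t)$, $y\in B(3t)$. Recall that $h(z)=z_1+\psi(z)$, and let $\bar h$ be its $\ell$-weighted average over $B(4t)$. As $\EE D_{B(4\Lambda t)}(h)\leq Cu^2t^d$, we have
\[\EE\Big(\one_G\sum_{z\in B(4t)}\ell(z)(\psi(z)-\bar h)^2\Big)\leq Cut^{d+\varepsilon}(t^2+ut^4).\]
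Using the two bounds on the total occupation of a box in Lemma \ref{poinc}, we deduce that
\begin{equation}\label{good}
\EE\Big(\one_G\max_{y\in B(3t)}(\Psi(y)-\bar h)^2\Big)+\frac1{ut^d}\EE\Big(\one_G\sum_{z\in B(t)}\ell(z)(\psi(z)-\bar\Psi(z))^2\Big)\leq u^{-1-O(\varepsilon)}.
\end{equation}

On $G^c$ a crude bound will suffice. Let $\varrho$ be the least $s\in\{4t,8t,16t,\dots\}$ for which both $G(0,s)$ and $G(0,4s)$ occur. The values $\Psi(y)$, $y\in B(3t)$, are averages of $\psi$ over visited sites of $B(4\varrho)$. The oscillation $Z$ of $\psi$ over these sites is at most $C\varrho^3(1+D_{B(4\Lambda\varrho)}(h))^{1/2}$. Also, $\PP(G^c,\varrho=s)\leq C\exp(-s^c)$. Summing over $s$ and applying H\"older's inequality, we see that
\begin{equation}\label{bad}
\EE(|Y|Z\one_{G^c})\mbox{ is negligible whenever }\EE Y^4\leq u^{-C}.
\end{equation}

By stationarity,
\[\left|\EE\left(F(0)(\psi(0)-\bar\Psi(0))\right)\right|\leq\frac1{\#B(t)}\EE\sum_{P:x_P\in B(t)}|f(P)|\,|\psi(x_P)-\bar\Psi(x_P)|.\]
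The contribution of $G^c$ is negligible, by (\ref{supJ}) and (\ref{bad}). On $G$ we use the Cauchy-Schwarz inequality. The event $G$ and the fields $\psi$ and $\bar\Psi$ do not depend on the offsets used to cut the trajectories. Given the trajectories, the expected number of pieces starting at $z$ is $\ell(z)/m$. Hence (\ref{div}) and (\ref{good}) bound the contribution of $G$ by
\begin{equation}\label{first}
(u/m)\,m^{-c_1/2}u^{-1/2-O(\varepsilon)}.
\end{equation}

It remains to estimate $\EE(F(0)\bar\Psi(0))$. Define a stationary flow $j'$ on $\Z^d$ by sending, for each ordered pair of neighbours $(P,Q)$ in $\Gamma$, the amount $J(P,Q)/2$ from $x_P$ to $x_Q$. It is sent along the shortest lattice path that adjusts the coordinates in order. Then $\mathrm{div}\,j'=F$. Let $U_i$ be the average of $j'(z,z+e_i)$ over $z\in B(t)$. Summation by parts gives
\[\EE(F(0)\bar\Psi(0))=-\sum_{i=1}^d\EE\Big((U_i-\EE U_i)\big(\phi*\Psi(e_i)-\phi*\Psi(0)\big)\Big).\]
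We were able to centre $U_i$ because the second factor has mean zero. This factor is at most $t^{-1}$ times the oscillation of $\Psi$ over $B(3t)$.

Now $U_i$ is a sum of contributions from the admissible edges $e=(P,P^+)$. The contribution of $e$ is a function of the marked ball of radius $5k$ about $P$, and vanishes unless $x_P\in B(2t)$. Since $\theta_e$ carries one unit through each generation on either side, it is at most $Ckm^{1/2}(\ln m)^2t^{-d}$. Lemma \ref{couple}(b) therefore yields $\mathrm{Var}\,U_i\leq m^{-1/8}u^2/m$. From (\ref{good}) and (\ref{bad}) we conclude that
\[|\EE(F(0)\bar\Psi(0))|\leq um^{-1/2}m^{-1/16}u^{-O(\varepsilon)}.\]
As $m$ is of order $1/u$, this bound and (\ref{first}) imply (\ref{goal}) if $\varepsilon$ is small enough.
\end{proof}

\begin{lem}\label{lower} We have $\liminf_{u\to0}u^{-2}a(u)\geq\gamma/(2dr)$.
\end{lem}
\begin{proof} It is enough to consider fields with $\mathcal{E}(\psi)\leq\gamma u^2/r$. By (\ref{palm}) and mass transport,
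\begin{eqnarray*}
\sum_i\EE\left(j(0,e_i)(h(e_i)-h(0))\right)&=&\frac u{2m}\EE^0\sum_QJ(o,Q)(h(x_Q)-h(x_o))\\
&=&\frac um\Big(\tfrac12\EE^0\sum_QJ(o,Q)\Delta(o,Q)-\EE^0(f(o)\psi(0))\Big).
\end{eqnarray*}
By (\ref{flux}) and Lemma \ref{nodiv}, this is at least $(1-\delta_p)upm^{-1/2}/(2d)$ for small $u$. The flow $j$ is supported on the edges of $\I$, so the Cauchy-Schwarz inequality and (\ref{energy}) give
\[\mathcal{E}(\psi)\geq(1-\delta_p)\frac{up}{2drm}.\]
Since $p/m\sim\gamma u$, the result follows on letting $u\to0$ and then $p\to0$.
\end{proof}

\section{Upper bound for the conductivity}\label{upsec}

Our test function will be constant around each intersection of trajectories. Call a piece \emph{free} if it is sound and has no links; in $\T$, all pieces count as sound. Consider the smallest equivalence relation on pieces in which $P\sim P^+$ whenever $P$ is not free, and $P\sim Q$ whenever $P$ and $Q$ are linked. In $\Gamma$ we also require $P\sim Q$ whenever $P$ and $Q$ are non-consecutive pieces of one trajectory that intersect. We call the equivalence classes \emph{nodes}, and write $N(P)$ for the node of $P$.

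In $\T$, we now put $w=1$ on the chain edges $(P,P^+)$ with $P$ free, and $w=0$ on all other edges. The nodes are then the clusters of edges of zero resistance. The links in $N(o)$ are dominated by a branching process with $\mathrm{Poisson}(2p)$ ancestors and $\mathrm{Poisson}(6p)$ offspring. So, for small $p$,
\begin{equation}\label{nodetail}
\PP^\T(\#N(o)\geq l)=O(pe^{-c_2l}),\hspace{20pt}l\geq2,
\end{equation}
with $c_2>0$ independent of $p$. In particular, Lemma \ref{foster} applies. For $e=(o,o^+)$, it gives the first of the two estimates
\begin{equation}\label{count}
\EE^\T\left(\one_{\{o\text{ free}\}}W_e^{-1}\right)=\frac p2,\hspace{20pt}\EE^\T\left(\one_{\{o\text{ free}\}}W_e^{-2}\right)=O(p^2\ln p^{-1}).
\end{equation}
For the second, observe that $W_e$ is at least the length of the maximal string of consecutive free pieces containing $o$. This length equals $l$ with probability at most $lp^2e^{-pl}$.

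For a finite node $N$, let $\xi(N)$ be the average of $x_P\cdot e_1$ over $P\in N$. Fix integers $k\geq2$ and $M$. Say that $e=(P,P^+)$ is \emph{active} if the following hold: $P$ is free; the ball of radius $3k$ about $e$ is a tree with at most $M$ pieces, all sound; and $N(P)$ and $N(P^+)$ lie within distance $k$ of $e$.

For such an edge, let $\chi_e$ be the indicator of the side of $P^+$ in this ball. Let $F_e$ be the function of least energy that is constant on nodes and agrees with $\chi_e$ from generation $k$ onwards. Its energy is $1/W_e^{(k)}\leq1$. Extending $F_e-\chi_e$ by zero outside the ball, we obtain a function of nodes. For a finite node, define
\[U(N):=\xi(N)+\sum_{e\text{ active}}\hat\Delta(e)\,(F_e-\chi_e)(N),\hspace{20pt}\hat\Delta(P,P^+):=\xi(N(P^+))-\xi(N(P)).\]
At most $M$ terms in this sum are non-zero.

\begin{lem}\label{treepot} We can choose $k$ and $M$, depending only on $d$ and $p$, so that
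\[\EE^\T\left(\one_{\{o\text{ free}\}}\left(U(N(o^+))-U(N(o))\right)^2\right)\leq(1+\delta_p)\frac{pm}{2d}.\]
\end{lem}
\begin{proof} For an edge $e$ of unit resistance that is not active, let $F_e$ be the indicator of its positive side. Write $\mathcal{D}_e\leq1$ for the energy of $F_e$. The increment of $U$ along $e'=(o,o^+)$ is then $\sum_e\hat\Delta(e)\nabla F_e(e')$, where the sum is over all edges of unit resistance.

For $e=(P,P^+)$ we have $\hat\Delta(e)=\Delta(e)+\zeta(P^+)-\zeta(P)$, where $\zeta(P):=\xi(N(P))-x_P\cdot e_1$. The family $(\zeta(P))_{P\in N}$ depends only on the shapes of the non-free pieces of $N$ and the relative positions across its links. Given the unmarked tree, these families and the variables $\Delta(e)$ with $w(e)=1$ are therefore independent. They are centred, by reflection symmetry. The conditional second moment of $\zeta(P)$ is $O(m(\#N)^2)$, and it vanishes if $\#N=1$. At most $2\#N$ edges of unit resistance are incident to $N$.

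We apply the Cauchy-Schwarz inequality within each node, and then mass transport. This bounds the expectation in the lemma by
\[m\,\EE^\T\left(\one_{\{o\text{ free}\}}\mathcal{D}_{e'}\left(d^{-1}+O(\kappa)\right)\right),\hspace{20pt}\kappa:=\sum_{P\in\{o,o^+\}}(\#N(P))^3\one_{\{\#N(P)>1\}}.\]
As $M\to\infty$ and then $k\to\infty$, we have $\mathcal{D}_{e'}\to1/W_{e'}$. By (\ref{nodetail}), $\EE^\T\kappa^2=O(p)$. Dominated convergence and (\ref{count}) show that the last expectation has limit at most $p/(2d)+O(p^{3/2}(\ln p^{-1})^{1/2})$, and the lemma follows.
\end{proof}

\begin{lem}\label{upper} We have $\limsup_{u\to0}u^{-2}a(u)\leq\gamma/(2dr)$.
\end{lem}
\begin{proof} Fix $k$ and $M$ as in Lemma \ref{treepot}. Put $n:=\lfloor\eta\ln m\rfloor$, with $\eta>0$ small enough that the error in Lemma \ref{couple}(a) for radius $2n$ is at most $m^{-1/8}$. Call a node of $\Gamma$ small if it has at most $n$ pieces. By Lemma \ref{couple}(a) and (\ref{nodetail}), there is a constant $c_3>0$ such that
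\begin{equation}\label{small}
\PP^0\left(N(o)\mbox{ or }N(o^+)\mbox{ is not small}\right)\leq u^{c_3}.
\end{equation}

On the nodes that are not small, we use a Lipschitz regularisation of $z_1$. Let $\varepsilon:=c_3/4$, $s:=\lceil1/u\rceil$ and $\varrho:=u^{-1/2-\varepsilon}$. Writing $d_u$ for the graph distance on $\I$, set
\[h_0(z):=\min\left\{y_1+2\varrho s^{-1}d_u(z,y):\ d_u(z,y)\leq s\right\}.\]
We always have $|h_0(z)-z_1|\leq s$. Call $z$ tame if its graph ball of radius $s$ lies in $B(z,\varrho)$. In that case $|h_0(z)-z_1|\leq\varrho$, and the minimum is attained at graph distance at most $s/2$. Consequently, $h_0$ differs by at most $2\varrho/s$ between adjacent tame vertices.

For a node $N$, let $h_N$ be the constant function $U(N)$ if $N$ is small, and let $h_N:=h_0$ otherwise. For a free piece $P$, let $v_P:P\to[0,1]$ be the function of least energy that equals $0$ on $P\cap P^-$ and $1$ on $P\cap P^+$. Its energy is $1/R^*(P)\leq2\tau/m$, where $R^*(P)$ is defined as in Section \ref{cutsec}. Define $h$ on the vertices of a piece $P$ by
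\[h:=\begin{cases}(1-v_P)h_{N(P)}+v_Ph_{N(P^+)},&\mbox{if $P$ is free,}\\h_{N(P)},&\mbox{otherwise.}\end{cases}\]
These prescriptions agree where pieces overlap. Indeed, a free piece meets only its two neighbours, and two non-free pieces that meet belong to the same node.

Set $\psi(z):=h(z)-z_1$ on $\I$, and $\psi:=0$ elsewhere. This field is bounded by $Cm^2$ and is translation covariant. It depends on the pieces and not just on $\I$, but taking its conditional expectation given $\I$ can only reduce its energy. Every edge of $\I$ belongs to a piece, so (\ref{palm}) gives
\begin{equation}\label{test}
a(u)\leq\frac um\,\EE^0D_o(h).
\end{equation}

By Lemma \ref{radius} and the Gaussian tail bound for $S$, the following holds outside an event of negligible probability: all vertices of $o$ are tame, and all pieces starting in $B(m^2)$ have diameter at most $m^{1/2}\ln m$. Since $D_o(h)\leq Cm^5$, we may ignore the exceptional event. If $N\in\{N(o),N(o^+)\}$ is small, we then have $|U(N)-z_1|\leq Cm^{1/2}(\ln m)^2\leq\varrho$ for all $z\in o$. It follows in every case that
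\[D_o(h)\leq C\left(m\varrho^2s^{-2}+\varrho^2m^{-1}\right)\leq Cu^{-2\varepsilon}.\]
Thus the event in (\ref{small}) contributes $o(1)$ to $\EE^0D_o(h)$.

If both nodes are small, then
\[D_o(h)=\one_{\{o\text{ free}\}}\frac{\left(U(N(o^+))-U(N(o))\right)^2}{R^*(o)}\leq C(\ln m)^4.\]
By Lemma \ref{couple}(a), we can pass to $\T$ at the cost of a further error $o(1)$, replacing $R^*(o)$ by $R^*(o)\vee(m/2\tau)$. The ratio of $m$ to this quantity converges to $1/r$ boundedly in probability, by Lemma \ref{single}(a). On $\T$, the fourth moment of the increment of $U$ is at most $Cm^2$, by (\ref{nodetail}). Lemma \ref{treepot} therefore yields
\[\limsup_{u\to0}\EE^0D_o(h)\leq(1+\delta_p)\frac p{2dr}.\]
Inserting this into (\ref{test}), recalling that $p/m\sim\gamma u$, and letting $p\to0$ completes the proof.
\end{proof}

Theorem \ref{condthm} follows from Lemmas \ref{lower} and \ref{upper}. To obtain the diffusion constant, we need only compute the denominator in (\ref{sigma}).

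\begin{proof}[Proof of Theorem \ref{diffthm}] By the ergodic theorem, $\beta$ is the probability that the two-sided walk has not crossed the edge $\{S_0,S_1\}$ before time $0$. Counting first crossings by means of (\ref{palm}) with $m=1$, we see that the number of trajectories crossing a given edge is Poisson with mean $u\beta/d$. Hence
\[\EE\,\mathrm{deg}_{\I}(0)=2d\left(1-e^{-u\beta/d}\right)\sim2\beta u,\]
and the result follows from (\ref{sigma}) and Theorem \ref{condthm}.
\end{proof}

We close with a remark on lower dimensions. When $d=4$, the capacity and the resistance of $n$ steps of the walk are of order $n(\ln n)^{-1}$ and $n(\ln n)^{-1/2}$ respectively \cite{ASS,SW}. The cycle count then suggests that $\sigma^2(u)$ is of order $u(\ln u^{-1})^{-1/2}$. Our argument does not prove this, since it needs the polynomial error in Lemma \ref{couple}. When $d=3$, trajectories intersect on all scales, and there is no tree approximation to start from.

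\end{document}
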